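\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\d}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\CAT}{\operatorname{CAT}}

\begin{document}

\title{Bounded orbit properties of groups acting\\ on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely generated group $G$ that has a cobounded action of general type on a complete $\CAT(-1)$ space, while every unbounded orbit of every isometric action of $G$ weakly contains an expander. Consequently, all quasi-cocycles of $G$ with values in $L^p$-spaces, $1\le p<\infty$, are bounded, all uniformly Lipschitz actions of $G$ on these spaces have bounded orbits, and $G$ has Ozawa's property (TTT). This settles the versions for quasi-cocycles and for uniformly Lipschitz actions of a question of Gruber, Sisto and Tessera, whose isometric version was answered by Minasyan and Osin. It also follows that a group can have a general type action on a hyperbolic space and yet act elliptically on every hyperbolic space of finite asymptotic dimension.
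\end{abstract}

\tableofcontents

\section{Introduction}

An action of a group on a hyperbolic space is often used to produce unbounded actions on simpler spaces, such as quasi-lines, quasi-trees, or Banach spaces. The standard constructions require an additional hypothesis: for instance, the space has bounded geometry, or the action is acylindrical, or there are two inequivalent loxodromic elements in the sense of \cite{BF}. It is natural to ask whether anything of this kind can be deduced from negative curvature alone. To treat the various targets at once, we use a feature that they share.

Recall that an \emph{expander} is a sequence $(\Gamma_n)$ of finite graphs of uniformly bounded degree such that the number of vertices $|\Gamma_n|$ tends to infinity and the following holds for some $h>0$: every set $A$ of at most $|\Gamma_n|/2$ vertices of $\Gamma_n$ has at least $h|A|$ neighbors outside $A$. The next notion goes back to Gromov \cite{Gro03}.

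\begin{defn}\label{def-weak}
A (pseudo)metric space $S$ \emph{weakly contains} an expander $(\Gamma_n)$ if there are uniformly Lipschitz maps $f_n\colon V(\Gamma_n)\to S$ such that, for every $R>0$,
$$
\lim_{n\to\infty}\ \sup_{s\in S}\ \frac{\#\{v\in V(\Gamma_n)\mid \d(f_n(v),s)\le R\}}{|\Gamma_n|}=0 .
$$
If $S$ weakly contains no expander, we call it \emph{expander-free}.
\end{defn}

Spaces of finite asymptotic dimension and $L^p$-spaces with $1\le p<\infty$ are expander-free, and so is every space that coarsely embeds in an expander-free space.

\begin{defn}
A group has \emph{property (BE)} if all its isometric actions on expander-free metric spaces have bounded orbits. Equivalently, every orbit of every isometric action is either bounded or weakly contains an expander.
\end{defn}

The purpose of this paper is to show that property (BE) is compatible with negative curvature. We state the results and compare them with earlier work in the next section.

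\section{Main results}

\paragraph{2.1. The example.}
Actions are isometric unless we say otherwise. An action on a hyperbolic space is of \emph{general type} if there are two loxodromic elements with disjoint pairs of limit points.

\begin{thm}\label{main}
There exist a finitely generated group $G$, a complete $\CAT(-1)$ space $X$, and a cobounded action of general type $G\curvearrowright X$ such that $G$ has property (BE). Moreover, $G$ can be chosen to contain any given countable group.
\end{thm}

Some restriction on the target spaces is unavoidable in (BE), since an infinite finitely generated group has unbounded orbits in its Cayley graph.

\paragraph{2.2. Quasi-cocycles and uniformly Lipschitz actions.}
A group has \emph{property $FL^p$} if all its affine isometric actions on $L^p$-spaces have fixed points. Higher rank lattices and certain Gromov monsters have $FL^p$ for all $p\in[1,\infty)$ \cite{BFGM,NS}, and they have no non-elementary actions on hyperbolic spaces \cite{Hae,GST}. Gruber, Sisto and Tessera \cite{GST} asked whether a group with all these fixed point properties can act non-elementarily on a hyperbolic space. Minasyan and Osin \cite{MO} found an acylindrically hyperbolic example. By the work of de Laat and de la Salle \cite{LS}, that group even has fixed points for all uniformly Lipschitz affine actions on \emph{uniformly curved} Banach spaces; see \cite{DM}. This class, recalled in Section 3.2, contains $L^p$ for $1<p<\infty$.

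Acylindrically hyperbolic groups cannot take us much further. Each of them has unbounded quasi-cocycles with values in $\ell^p$ for all $p\in[1,\infty)$ \cite{Ham,HO}. As noted in \cite{MO}, they therefore all fail the ``quasified'' version of $FL^p$. Dru\c{t}u and Mackay \cite{DM} proved that they also have uniformly Lipschitz affine actions on $\ell^1$ with unbounded orbits. This leaves open the question of \cite{GST} for quasi-cocycles and for uniformly Lipschitz actions. We answer both versions affirmatively.

By a \emph{quasi-action} of $G$ on a metric space $S$ we mean a family of maps $\phi_g\colon S\to S$, $g\in G$, for which there is a constant $K$ such that
$$
\d(\phi_g(s),\phi_g(t))\le K\d(s,t)+K\qquad{\rm and}\qquad \d(\phi_g\phi_h(s),\phi_{gh}(s))\le K
$$
for all $g,h\in G$ and $s,t\in S$. Uniformly Lipschitz actions are a special case.

\begin{cor}\label{banach}
Let $G$ be the group from Theorem \ref{main}, and let $V$ be a uniformly curved Banach space or an $L^1$-space.
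\begin{enumerate}
\item[(a)] Every quasi-action of $G$ on a metric space that coarsely embeds in $V$ has bounded orbits.
\item[(b)] Let $\{T_g\}_{g\in G}$ be any uniformly bounded family of linear operators on $V$. Then every map $q\colon G\to V$ satisfying
$$
\sup_{g,h\in G}\|q(gh)-q(g)-T_gq(h)\|<\infty
$$
is bounded.
\end{enumerate}
\end{cor}

When $g\mapsto T_g$ is a representation, the maps in (b) are the quasi-cocycles. When $V$ is a Hilbert space and the $T_g$ are arbitrary unitary operators, (b) is Ozawa's property (TTT) \cite{Oz}. Part (a) shows, in particular, that uniformly Lipschitz affine actions of $G$ on $\ell^1$ and $L^1$ have bounded orbits. An infinite finitely generated group with this property is asked for in \cite{DM}. By \cite{GVZ}, such a group cannot have Yu's property A.

\paragraph{2.3. Actions on hyperbolic spaces.}
Balasubramanya \cite{Bal} proved that every acylindrically hyperbolic group has a non-elementary acylindrical action on a quasi-tree. For general actions one should at least allow rank one symmetric spaces as well. The actions that the construction of \cite{BF} does not reach have strong transitivity properties, which are studied in \cite{OO}. Since trees and rank one symmetric spaces are the basic examples, one could hope that a hyperbolic space of finite asymptotic dimension always suffices. This is not the case.

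\begin{cor}\label{asdim}
There is a finitely generated group that has a general type action on a hyperbolic space, but has bounded orbits on every hyperbolic space of finite asymptotic dimension and, more generally, on every hyperbolic space that coarsely embeds in a Hilbert space.
\end{cor}

The corollary applies to quasi-trees, hyperbolic graphs of bounded degree, rank one symmetric spaces, curve graphs \cite{BeF}, and the infinite-dimensional real hyperbolic space.

\paragraph{2.4. Radial rigidity.}
The space $X$ comes with a base point $o$. We write $|g|=\d_X(o,go)$ and denote the stabilizer of $o$ by $G_o$. Our construction controls all actions in which $G_o$ has bounded orbits.

\begin{thm}\label{radial}
The action in Theorem \ref{main} can be chosen so that the following holds. Let $G$ act on a metric space $S$, and suppose that $G_os$ is bounded for some $s\in S$. Then there are a non-decreasing function $\rho\colon[0,\infty)\to[0,\infty)$ and a constant $A$ such that
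$$
\frac1{32}\,\rho(|g|)-A\le \d_S(s,gs)\le\rho(|g|)\qquad \forall\, g\in G .
$$
In particular, $Gs$ is either bounded or coarsely equivalent to $X$.
\end{thm}

This resembles Cornulier's theorem \cite{Cor} that a locally bounded length function on a connected simple Lie group with finite center is bounded or proper, with $G_o$ in the role of a maximal compact subgroup. A related argument of Abbott, Balasubramanya and Osin \cite[Section 4.2]{ABO} shows that a non-elliptic cobounded action on a hyperbolic space is minimal among such actions if it is coarsely transitive on pairs of equidistant points. In our example, minimality holds among all unbounded Cayley graphs.

\begin{cor}\label{minimal}
The group $G$ from Theorem \ref{radial} has a generating set $Y$ such that the Cayley graph $\Gamma(G,Y)$ is equivariantly quasi-isometric to $X$, and $\Gamma(G,Y\cup Z)$ has diameter at most $100$ on vertices for every subset $Z\subseteq G$ that is unbounded in $\Gamma(G,Y)$.
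\end{cor}

\paragraph{2.5. Organization of the paper.}
Section 3 collects the facts we need about length functions, expanders, and negatively curved complexes. In Section 4 we construct the group $B$ that will serve as $G_o$. It contains a subset $C$ that is bounded in every action on an expander-free space, yet is large enough to avoid any finite system of equations. In Section 5 we show how to impose relations with coefficients in $C$ while keeping an action on a $\CAT(-1)$ complex. Section 6 iterates this operation and proves the results above. Section 7 lists some remaining questions.

Besides the groups containing expanders constructed by Gromov \cite{Gro03} and Osajda \cite{Osa}, we use two known ideas. Cones over graphs of large girth were used by Gromov \cite{Gro01} and Kondo \cite{Kon} to place expanders in non-positively curved spaces. Relations of bounded length with generic coefficients from infinite subgroups appear, for example, in \cite{MO}.

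\section{Preliminaries}

\subsection{Length functions}

A \emph{length function} on a group $G$ is a map $\ell\colon G\to[0,\infty)$ such that $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$, and $\ell(gh)\le\ell(g)+\ell(h)$. It defines a left-invariant pseudometric $\d_\ell(g,h)=\ell(g^{-1}h)$. We call $\ell$ \emph{tame} if $(G,\d_\ell)$ is expander-free.

Composing the maps in Definition \ref{def-weak} with a coarse embedding gives maps with the same properties. In particular, the restriction of a tame length function to a subgroup is tame. Length functions are exactly the functions $g\mapsto \d(s,gs)$ coming from actions, so $G$ has (BE) if and only if all its tame length functions are bounded.

\begin{lem}\label{quasi}
Suppose that $G$ has (BE) and $S$ is expander-free. Let $F\colon G\to S$ be a map for which there is a constant $K$ such that
\begin{equation}\label{eq-hom}
\d(F(hg),F(hg'))\le K\d(F(g),F(g'))+K\qquad\forall\, h,g,g'\in G .
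\end{equation}
Then $F(G)$ is bounded.
\end{lem}

\begin{proof}
Let $\ell(g)=\sup_{h\in G}\d(F(h),F(hg))$. By (\ref{eq-hom}), this is a finite-valued length function and
$$
\d(F(g),F(g'))\le \d_\ell(g,g')\le K\d(F(g),F(g'))+K .
$$
Thus $F$ coarsely embeds $(G,\d_\ell)$ in $S$. It follows that $\ell$ is tame, and hence bounded.
\end{proof}

\subsection{Expanders}

We use the absence of expanders through the following standard concentration property.

\begin{lem}\label{conc}
Let $S$ be expander-free and let $(\Gamma_n)$ be an expander. For every $K$ there is $R$ such that, for every $n$, every $K$-Lipschitz map $V(\Gamma_n)\to S$ sends at least $9/10$ of the vertices into a ball of radius $R$.
\end{lem}

\begin{proof}
Otherwise, for every $j\in\mathbb N$ there is a $K$-Lipschitz map $f_j\colon V(\Gamma_{n_j})\to S$ such that each ball of radius $j$ receives less than $9/10$ of the vertices. Since $K|\Gamma_{n_j}|\ge j$, the sequence $(\Gamma_{n_j})$ is an expander.

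Fix $R,\e>0$. By expansion, there is $m$ such that, in any $\Gamma_n$, the $m$-neighborhood of a set of density at least $\min\{\e,1/10\}$ has density greater than $1/2$. Hence the $2m$-neighborhood of a set of density at least $\e$ has density greater than $9/10$. If some ball of radius $R$ receives a proportion at least $\e$ of the vertices under $f_j$, we therefore have $j<R+2mK$. Thus the maps $f_j$ satisfy Definition \ref{def-weak}, a contradiction.
\end{proof}

Following Pisier \cite{Pis}, a Banach space $V$ is \emph{uniformly curved} if for every $\eta>0$ there is $\e>0$ with the following property. Whenever an operator $T$ has norm at most $1$ on $L^1(\mu)$ and $L^\infty(\mu)$, and norm at most $\e$ on $L^2(\mu)$, the operator $T\otimes{\rm id}$ has norm at most $\eta$ on $L^2(\mu;V)$. The next lemma is well known.

\begin{lem}\label{free}
Uniformly curved Banach spaces, $L^1$-spaces, and metric spaces of finite asymptotic dimension are expander-free.
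\end{lem}

\begin{proof}
Spaces of the last two kinds coarsely embed in Hilbert spaces (see \cite{DG} for finite asymptotic dimension), so it suffices to consider a uniformly curved space $V$. Let $(\Gamma_n)$ be an expander of degree at most $d$, and give $V(\Gamma_n)$ the uniform probability measure $\mu$. Let $\Delta$ be the Laplacian, let $Q=I-\Delta/2d$, and let $\Pi$ be the projection onto the constants. By Cheeger's inequality, the norm of $Q^m-\Pi$ on $L^2(\mu)$ tends to $0$ as $m\to\infty$, uniformly in $n$. Applying the definition to $(Q^m-\Pi)/2$, we find $m$, independent of $n$, such that $Q^m-\Pi$ has norm at most $1/2$ on $L^2(\mu;V)$. For a $K$-Lipschitz map $f\colon V(\Gamma_n)\to V$, we obtain
$$
\|f-\Pi f\|\le\|f-Q^mf\|+\|(Q^m-\Pi)(f-\Pi f)\|\le mK+\tfrac12\|f-\Pi f\| .
$$
By Chebyshev's inequality, $f$ sends at least $3/4$ of the vertices into a ball of radius $4mK$.
\end{proof}

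We need two families of expanders. The first is provided by the following theorem.

\begin{thm}[Osajda \cite{Osa}]\label{osajda}
There is a finitely generated group whose Cayley graph with respect to some finite generating set contains isometric copies of all graphs of some expander.
\end{thm}

\begin{lem}\label{matching}
There are finite simple graphs $\Lambda_n$ with girth tending to infinity, and perfect matchings $M_n$ in $\Lambda_n$, such that the graphs $\Lambda_n\setminus M_n$ obtained by deleting the edges of $M_n$ form an expander.
\end{lem}

\begin{proof}
By \cite{LPS}, there are $14$-regular bipartite graphs $\Lambda_n$ with girth tending to infinity whose second largest adjacency eigenvalue is at most $2\sqrt{13}$. By Hall's theorem, $\Lambda_n$ has a perfect matching $M_n$. The adjacency operator of a matching has norm $1$. Hence $\Lambda_n\setminus M_n$ is a $13$-regular graph with second largest eigenvalue at most $2\sqrt{13}+1<9$.
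\end{proof}

\subsection{Piecewise hyperbolic complexes}

In this paper, a \emph{complex} is a connected cell complex of dimension at most $2$, glued by isometries from segments and convex polygons of the hyperbolic plane, with finitely many isometry types of cells. The link of a vertex is a metric graph whose edges are the corners of the polygons, with the angles as lengths. The \emph{girth} of a metric graph is the infimum of the lengths of its embedded cycles.

We refer to \cite[Chapters I.7 and II.5]{BH} for the following facts. A simply connected complex is $\CAT(-1)$ if and only if all its vertex links have girth at least $2\pi$. A geodesic segment in such a complex is a finite concatenation of segments contained in cells. When an edge path passes through a vertex, the two adjacent edges determine a pair of points of the link, called a \emph{turn} of the path. The path is geodesic if and only if, for every turn, these two points are at distance at least $\pi$ in the link.

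Fix a group $B$.

\begin{defn}
Let $G$ be a group containing $B$. A cellular action of $G$ on a $\CAT(-1)$ complex $X$ with a base vertex $o$ is \emph{admissible} if there are finitely many orbits of cells, $G_o=B$, and $G$ acts freely on $X\setminus Go$.

A \emph{model} is a triple $(P,p,L)$, where $P$ is a finite complex, $p$ is a vertex of $P$, and $L$ is a metric graph with a free action of $B$ and an identification $L/B=\Lk(p,P)$. The model is \emph{negatively curved} if $L$ and the links of all vertices of $P$ other than $p$ have girth at least $2\pi$.
\end{defn}

An admissible action has the negatively curved \emph{quotient model} $(X/G,\,Go,\,\Lk(o,X))$. Conversely, given a model, delete a small open conical neighborhood of $p$ and attach a $K(B,1)$-space along a map $\Lk(p,P)\to K(B,1)$ that classifies the covering $L\to L/B$. We denote the resulting space by $\widehat P$.

After subdivision, a model is a complex of groups whose only non-trivial local group is $B$, placed at $p$. Its fundamental group is $\pi_1(\widehat P)$, and its local development at $p$ is the cone over $L$. The developability theorem for complexes of groups \cite[Theorem III.$\mathcal C$.4.17]{BH} therefore takes the following form.

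\begin{thm}\label{develop}
Let $(P,p,L)$ be a negatively curved model. Then $B$ embeds in $G=\pi_1(\widehat P)$, and $G$ has an admissible action on a complex $X$ with quotient model $(P,p,L)$.
\end{thm}

Here $X$ is obtained from the universal cover of $\widehat P$ by collapsing each component of the preimage of $K(B,1)$ to a point. Every admissible action arises in this way from its quotient model. Suppose that $(P',p,L')$ is a second negatively curved model, with compatible inclusions $P\subseteq P'$ and $L\subseteq L'$. Lifting the inclusion $\widehat P\to\widehat {P'}$ gives a homomorphism $G\to G'$ that is the identity on $B$, and an equivariant map $X\to X'$. This map covers $P\subseteq P'$, preserves the base vertex, and induces $L\subseteq L'$ on its link. It preserves lengths of paths, so it is $1$-Lipschitz.

\section{The point stabilizer}

\begin{defn}\label{def-gen}
A subset $C$ of a group $B$ is \emph{generic} if the following holds for every $m$ and every finite set $W$ of non-trivial elements of the free product $B\ast F(y_1,\ldots,y_m)$. There are $c_1,\ldots,c_m\in C$ such that no element of $W$ becomes trivial in $B$ under the substitution $y_i\mapsto c_i$.
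\end{defn}

The goal of this section is to prove the following.

\begin{prop}\label{seed}
Every countable group embeds in a finitely generated group $B$ that has a generic subset $C$ on which every tame length function of $B$ is bounded.
\end{prop}

\subsection{A bounded cyclic subgroup}

\begin{lem}\label{cyclic}
Every countable group embeds in a finitely generated group $B_1$ that has an element $c$ of infinite order such that every tame length function on $B_1$ is bounded on $\langle c\rangle$.
\end{lem}

\begin{proof}
Embed the given group in a finitely generated group, and let $B_0$ be the direct product of the latter with the group from Theorem \ref{osajda}. We regard the graphs $\Gamma_n$ of the corresponding expander as subgraphs of a locally finite Cayley graph of $B_0$.

We first choose pairwise disjoint finite subsets $D_1,D_2,\ldots$ of $B_0$ and indices $n_j$ such that $v^{-1}w\in D_j$ for more than half of the ordered pairs $(v,w)$ of vertices of $\Gamma_{n_j}$. Suppose that $D=D_1\cup\cdots\cup D_{j-1}$ has been chosen. At most $|D|\,|\Gamma_n|$ pairs of vertices of $\Gamma_n$ satisfy $v^{-1}w\in D$. So it suffices to take $|\Gamma_{n_j}|>2|D|$ and
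$$
D_j=\{v^{-1}w\mid v,w\in V(\Gamma_{n_j})\}\setminus D .
$$

In $B_0\ast\langle a\rangle\ast\langle c\rangle$, where $a$ and $c$ have infinite order, the elements $a_x=xax^{-1}$, $x\in \bigcup_j D_j$, form a basis of a free subgroup. So do the elements $a_xc^j$, $x\in D_j$, $j\ge1$, as one sees by killing $c$. We can thus form the finitely generated HNN-extension
$$
B_1=\langle B_0,a,c,t\mid t^{-1}a_xt=a_xc^j,\ \ x\in D_j,\ j\ge1\rangle .
$$

Let $\ell$ be a tame length function on $B_1$. The inclusions $V(\Gamma_n)\to(B_1,\d_\ell)$ are uniformly Lipschitz. By Lemma \ref{conc}, there is $R$ such that, for every $n$, a proportion at least $81/100$ of the pairs $(v,w)$ of vertices of $\Gamma_n$ satisfy $\ell(v^{-1}w)\le2R$. Hence every $D_j$ contains an element $x$ with $\ell(x)\le 2R$. Since $c^j=a_x^{-1}t^{-1}a_xt$, we obtain $\ell(c^j)\le 8R+2\ell(a)+2\ell(t)$ for all $j\ge 1$.
\end{proof}

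\subsection{Generic elements}

\begin{proof}[Proof of Proposition \ref{seed}]
Let $B_1$ and $c$ be as in Lemma \ref{cyclic}, and set
$$
B=B_1\ast\langle z\rangle,\qquad C=\{zc^nzc^nz\mid n\ge1\},
$$
where $z$ has infinite order. Every tame length function on $B$ is bounded on $\langle c\rangle$, and hence on $C$. It remains to show that $C$ is generic.

Let $W$ be as in Definition \ref{def-gen}. We can ignore elements of $W\cap B$. Write any other $w\in W$ in reduced form
$$
w=b_0y_{i_1}^{\e_1}b_1\cdots y_{i_k}^{\e_k}b_k ,
$$
where $k\ge 1$, $\e_j=\pm1$, $b_j\in B$, and $b_j\ne1$ whenever $i_j=i_{j+1}$ and $\e_j=-\e_{j+1}$. Substitute $y_i=zc^{n_i}zc^{n_i}z$, and call the second of these three letters $z$ the \emph{middle letter}. The outer letters combine with the coefficients into the elements
$$
b_0z^{\e_1},\qquad z^{\e_j}b_jz^{\e_{j+1}}\ \ (0<j<k),\qquad z^{\e_k}b_k .
$$
Write each of these in reduced form, as an alternating product of (possibly trivial) elements of $B_1$ and letters $z^{\pm1}$. Let $\Omega\subseteq B_1$ be the finite set of elements that occur in these forms as $w$ ranges over $W$. It does not depend on $n_1,\ldots,n_m$.

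By the normal form theorem, the image of $w$ is non-trivial unless the word we have obtained contains a subword $z^\e\beta z^{-\e}$ with $\beta=1$ in $B_1$. At least one of these two letters must be a middle letter. If exactly one is, then $\beta$ has the form $c^{\pm n_i}\omega$ or $\omega c^{\pm n_i}$ with $\omega\in\Omega$. If both are, then $\beta=c^{\e n_i}\omega c^{-\e n_{i'}}$, where $\omega=z^\e b_jz^{-\e}\in\Omega$, $i=i_j$, and $i'=i_{j+1}$. When $i=i'$ we have $b_j\ne1$, and so $\beta\ne1$.

In each remaining case, the equation $\beta=1$ excludes at most one value of the exponent with the largest index, once the earlier exponents are fixed. Choosing $n_1,\ldots,n_m$ in this order, we can avoid all of these finitely many equations.
\end{proof}

From now on, $B$ and $C$ are as in Proposition \ref{seed}.

\section{Adding relations in negative curvature}

\subsection{Patterns}

Let $G\curvearrowright X$ be an admissible action and let $|g|=\d_X(o,go)$. We denote the reverse of an oriented edge $e$ by $\bar e$.

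\begin{defn}
A \emph{pattern} is a finite $2$-dimensional simplicial complex $\Sigma$ whose oriented edges carry labels $g_e\in G\setminus B$, with $g_{\bar e}=g_e^{-1}$, such that the following conditions hold.
\begin{enumerate}
\item[(a)] The numbers $|g_e|$ on the sides of each $2$-simplex satisfy the strict triangle inequalities. We give the simplex the metric of the hyperbolic triangle with these side lengths.
\item[(b)] With this metric, all vertex links of $\Sigma$ have girth at least $2\pi$.
\end{enumerate}
\end{defn}

The labels are not assumed to satisfy any relations. The next proposition says that, after multiplying them by suitable elements of $C$, we can make the triangles close up in a quotient group.

\begin{prop}\label{attach}
Let $\Sigma$ be a pattern and let $E\subseteq G$ be finite. Then there are an admissible action $G'\curvearrowright X'$, an epimorphism $\phi\colon G\to G'$ that is the identity on $B$, a $\phi$-equivariant $1$-Lipschitz map $\psi\colon X\to X'$ preserving the base vertex, and elements $c_e\in C$ indexed by the oriented edges of $\Sigma$, such that the following hold.
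\begin{enumerate}
\item[(a)] Let $\lambda(e)=c_e\phi(g_e)c_{\bar e}^{-1}$. Then $\lambda(e_1)\lambda(e_2)\lambda(e_3)=1$ whenever $e_1e_2e_3$ is the boundary of a $2$-simplex of $\Sigma$.
\item[(b)] For every $g\in E$, the restriction of $\psi$ to the geodesic $[o,go]$ is isometric.
\item[(c)] $X'$ is covered by $\psi(X)$ and by $1$-Lipschitz images of $2$-simplices of $\Sigma$, in which each side $e$ runs along a translate of $\psi([o,g_eo])$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(P,p,L)$ be the quotient model. The geodesics $[o,g_eo]$ and $[o,go]$, $g\in E$, project to finitely many segments in the cells of $P$. After subdividing $P$, and $X$ accordingly, we can assume that all these geodesics are edge paths. Let $\xi_e\in L$ be the initial direction of $[o,g_eo]$.

Let $P'$ be obtained from $P$ by attaching a copy of each $2$-simplex of $\Sigma$, with the side $e$ glued along the projection of $[o,g_eo]$. We view the new cells as polygons that have angle $\pi$ at the subdivision points of their sides. Thus $P'$ has the same vertices and edges as $P$, and all three corners of each new triangle lie at $p$. We will extend $L$ to a graph $L'$ so that $(P',p,L')$ is a negatively curved model.

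{\bf Step 1: edges of length $\pi$.} Consider a metric graph of girth at least $2\pi$. Add any collection of edges of length $\pi$, each joining two points that were at distance at least $\pi$. The girth is still at least $2\pi$, as one sees by considering cycles with one new edge and with at least two new edges. Moreover, points that were at distance at least $\pi$ remain so.

At a vertex other than $p$, the link in $P'$ is obtained from the link in $P$ by exactly this operation, since the sides of the new triangles run along geodesics of $X$. Hence these links have girth at least $2\pi$.

Each passage of a side of a new triangle through $p$, at an interior point of that side, determines a $B$-orbit of turns in $L$. For each such passage, we add to $L$ a free $B$-orbit of edges of length $\pi$ spanning these turns. We do the same for every passage of a geodesic $[o,go]$, $g\in E$, through a point of $Go$, and call the latter edges \emph{auxiliary}. The resulting graph $L_1$ has girth at least $2\pi$, and $B$ acts on it freely with finite quotient. In particular, the set
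$$
F=\{b\in B\mid \d_{L_1}(\xi_e,b\xi_{e'})<2\pi\ \text{ for some oriented edges $e,e'$ of $\Sigma$}\}
$$
is finite.

{\bf Step 2: the corners.} Let $\Theta$ be the disjoint union of the vertex links of $\Sigma$. Its vertices are the oriented edges of $\Sigma$, each lying in the link of its initial vertex. Let $\theta>0$ be the smallest length of an edge of $\Theta$. Introduce a letter $y_e$ for every oriented edge $e$. Let $W$ be the finite set of all non-trivial elements of $B\ast F(\{y_e\})$ of the form
\begin{equation}\label{eq-word}
\prod_{j=1}^{k} y_{e_j}^{-1}\,y_{e_j'}\,f_j,\qquad f_j\in F,\quad 1\le k\le 2\pi/\theta .
\end{equation}
Since $C$ is generic, we can choose $c_e\in C$ so that no element of $W$ becomes trivial under $y_e\mapsto c_e$. Let $L_2$ be obtained from $L_1$ and $B\times\Theta$ by identifying each vertex $(b,e)$ with $bc_e\xi_e$. The group $B$ acts freely on $L_2$.

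We claim that $L_2$ has girth at least $2\pi$. Suppose that $\gamma$ is an embedded cycle of length less than $2\pi$. It is not contained in $L_1$, and it does not lift to a closed path in $B\times\Theta$. Hence we can write $\gamma=q_1p_1\cdots q_kp_k$, where the $q_j$ are the maximal non-trivial subpaths that lift to paths in $B\times\Theta$, and the $p_j$ are possibly trivial paths in $L_1$. Clearly $1\le k\le2\pi/\theta$. Indices below are taken modulo $k$.

Let the lift of $q_j$ go from $(b_j,e_j)$ to $(b_j,e_j')$. It repeats no edge and is shorter than the girth of $\Theta$, so $e_j\ne e_j'$. The path $p_j$ joins $b_jc_{e_j'}\xi_{e_j'}$ to $b_{j+1}c_{e_{j+1}}\xi_{e_{j+1}}$. Therefore
$$
f_j=c_{e_j'}^{-1}\,b_j^{-1}\,b_{j+1}\,c_{e_{j+1}}\in F .
$$
Suppose that $f_j=1$ and $e_j'=e_{j+1}$. Then $k>1$ and $b_j=b_{j+1}$. The path $p_j$ is closed, hence trivial, and so $q_jq_{j+1}$ lifts to $B\times\Theta$, contrary to maximality. It follows that no letters $y_e^{\pm1}$ cancel in the word (\ref{eq-word}) formed from these data. This word thus belongs to $W$. On the other hand, its value in $B$ is
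$$
\prod_{j=1}^k (b_jc_{e_j})^{-1}(b_{j+1}c_{e_{j+1}})=1 .
$$
This contradicts the choice of the $c_e$ and proves the claim.

{\bf Step 3: the new action.} Let $L'$ be $L_2$ with the auxiliary edges removed. By construction, $L'/B=\Lk(p,P')$, and $(P',p,L')$ is a negatively curved model containing $(P,p,L)$. Theorem \ref{develop} and the discussion after it provide $G'\curvearrowright X'$, $\phi$, and $\psi$. The space $\widehat{P'}$ is obtained from $\widehat P$ by attaching $2$-cells, namely the truncated triangles. Hence $\phi$ is surjective, and $\psi(X)$ is the full preimage of $P$ in $X'$.

To prove (b), we check that every turn of $[o,go]$, $g\in E$, still consists of two points at distance at least $\pi$. Outside $Go$, this follows from Step 1. At a point of $Go$, a shorter path in $L'$ together with the corresponding auxiliary edge would give a cycle of length less than $2\pi$ in $L_2$.

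Finally, consider a $2$-simplex with boundary $e_1e_2e_3$. Lift the corresponding cell of $P'$ to $X'$ so that its corner between $\bar e_3$ and $e_1$ lies at $o$ and belongs to $\{1\}\times\Theta$. The first side of this lift leaves $o$ in the direction $c_{e_1}\xi_{e_1}$, and its turns are those prescribed in Step 1. Since $B$ acts freely on $L'$, this side is $c_{e_1}\psi([o,g_{e_1}o])$. The same argument applies to the other sides, and every lift of the cell is a translate of this one. This proves (c).

The first side ends at $\lambda(e_1)o$, where its backward direction is $\lambda(e_1)c_{\bar e_1}\xi_{\bar e_1}$. Using freeness again, we see that the second corner of the lift is the $\lambda(e_1)$-translate of the corresponding edge of $\{1\}\times\Theta$. Repeating this twice, we return to the first corner and find that it equals its own translate by $\lambda(e_1)\lambda(e_2)\lambda(e_3)$. This element therefore fixes $o$ and an edge of $L'$, so it is trivial. This proves (a).
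\end{proof}

\subsection{Cones}

We will only use patterns of one kind. Suppose that $u\in G$ and $r\in\mathbb N$ satisfy $|u^r|=r$. Let $\Lambda$ be a finite connected simple graph whose oriented edges are labeled by elements $g_e\in G$, with $g_{\bar e}=g_e^{-1}$ and $0<|g_e|<2r$. The \emph{cone of radius $r$} over $\Lambda$ is the simplicial cone in which every edge going out of the apex is labeled by $u^r$. The triangle over an edge $e$ is isosceles, and its angle $\alpha_e$ at the apex satisfies
\begin{equation}\label{eq-angle}
\sin\frac{\alpha_e}2=\frac{\sinh(|g_e|/2)}{\sinh r}.
\end{equation}

\begin{cor}\label{cone}
Suppose that the sum of the angles $\alpha_e$ along every embedded cycle of $\Lambda$ is at least $2\pi$. Then the cone is a pattern, and the action provided by Proposition \ref{attach} has the following properties.
\begin{enumerate}
\item[(a)] There is a map $f\colon V(\Lambda)\to G'$ such that $f(v)^{-1}f(w)\in C\phi(g_e)C^{-1}$ for every edge $e$ from $v$ to $w$.
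\item[(b)] Every point of $X'\setminus\psi(X)$ lies within distance $2$ of a translate of $\psi([o,u^ro])$.
\end{enumerate}
\end{cor}

\begin{proof}
The link of the apex is $\Lambda$ with edge lengths $\alpha_e$, and the other links are trees. So the cone is a pattern. For (a), let $f(v)$ be the value of $\lambda$ on the edge from the apex to $v$. Part (b) follows from Proposition \ref{attach}(c), since every point of a solid hyperbolic triangle lies within distance $2$ of the union of any two of its sides.
\end{proof}

\section{Proofs of the main results}

\subsection{The limit action}

\begin{prop}\label{limit}
There are a group $G=\langle B,u\rangle$ containing $B$, and a cobounded action of general type of $G$ on a complete $\CAT(-1)$ space $X$ with a base point $o$, such that $G_o=B$ and the following hold.
\begin{enumerate}
\item[(a)] $|u^m|=m$ for all $m\in\mathbb N$.
\item[(b)] If $g,x\in G$ satisfy $0<|g|\le|x|$ and $|x|\ge1$, then $g\in C^{-1}(CxC^{-1})^{16}C$.
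\item[(c)] For every $m\in\mathbb N$, there are a graph $\Lambda_n$ from Lemma \ref{matching} and a map $f\colon V(\Lambda_n)\to G$ such that $f(v)^{-1}f(w)$ belongs to $Cu^{\pm m}C^{-1}$ for the edges $vw$ of $M_n$, and to $Cu^{\pm1}C^{-1}$ for the other edges.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G_0=B\ast\langle u\rangle$, viewed as an HNN-extension of $B$ with trivial associated subgroups. Let $X_0$ be its Bass--Serre tree with edges of length $1$. This action is admissible. Fix $b\in B\setminus\{1\}$ and enumerate $G_0\times G_0$ as $(g_1,x_1),(g_2,x_2),\ldots$ Set
$$
E_m=\{u^2\}\cup\{u^\e bu^{\e'}\mid \e,\e'=\pm1\}\cup\{g_1,x_1,\ldots,g_m,x_m\}.
$$
We will construct admissible actions $G_m\curvearrowright X_m$, together with epimorphisms $G_{m-1}\to G_m$ and equivariant $1$-Lipschitz maps $X_{m-1}\to X_m$. We use the same notation for elements of $G_0$ and their images. Stage $m$ consists of at most two applications of Proposition \ref{attach} to cones, each with $E=E_m$.

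Consider the two rays of $X_0$ that start at $o$ and pass through the points $u^ko$ and $u^{-k}o$, $k\ge 1$, respectively. The union of these rays is a line, and so is the union of either of them with the $b$-translate of either of them. In these lines, every segment of length $2$ between vertices is a translate of $[o,u^2o]$ or of some $[o,u^\e bu^{\e'}o]$. By Proposition \ref{attach}(b), their images remain local geodesics, and hence geodesics, throughout the construction. Thus, at every step,
\begin{equation}\label{eq-axes}
|u^k|=k\qquad {\rm and}\qquad \d(u^{\e k}o,\,bu^{\e'k}o)=2k\qquad (k\in\mathbb N,\ \e,\e'=\pm1),
\end{equation}
and every point of $[o,u^ko]$ lies within distance $1/2$ of the orbit of $o$. We now describe the two steps of stage $m$.

{\it First step.} Compute $|g_m|$ and $|x_m|$ in $X_{m-1}$. Unless $0<|g_m|\le|x_m|$ and $|x_m|\ge1$, do nothing. Otherwise, let $\Lambda$ be an oriented cycle with $16$ consecutive edges labeled by $x_m$ and one more edge labeled by $g_m^{-1}$. Let $r=\lfloor |x_m|/2\rfloor+1$, so that $|x_m|<2r\le|x_m|+2$. The function $\sinh t/\sinh(t+1)$ is increasing. By (\ref{eq-angle}), the angle $\alpha$ corresponding to an edge labeled by $x_m$ satisfies
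$$
\frac\alpha2\ge\sin\frac\alpha2\ge\frac{\sinh(1/2)}{\sinh(3/2)}>\frac15 .
$$
Hence $16\alpha>2\pi$, and we apply Corollary \ref{cone} to the cone of radius $r$ over $\Lambda$.

{\it Second step.} Orient the edges of $\Lambda_n$ arbitrarily. Label those of $M_n$ by $u^m$ and the others by $u$, and let $r=m$. By (\ref{eq-angle}), the angles $\alpha_e$ have a positive lower bound that depends only on $m$. We choose $n$ so that the girth of $\Lambda_n$ is large enough, and apply Corollary \ref{cone} again. The result is $G_m\curvearrowright X_m$.

Let $G$ be the direct limit of the groups $G_m$. It contains $B$ and is generated by $B$ and $u$. The distance between the images of two given points is non-increasing in $m$, so its limit is a $G$-invariant pseudometric on the direct limit of the sets $X_m$. Let $X$ be the completion of the associated metric space. Midpoints in the spaces $X_m$ provide approximate midpoints in $X$. Also, the six distances between any four points of $X$ are limits of the corresponding distances for quadruples in the $\CAT(-1)$ spaces $X_m$. A complete space with these two properties is $\CAT(-1)$ by \cite[Theorem II.3.9]{BH}.

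By Corollary \ref{cone}(b) and induction, every point of $X_m$ lies within distance $5/2$ of $G_mo$. Hence the action on $X$ is cobounded. The equalities (\ref{eq-axes}) persist in $X$. They give (a), and they show that $u$ and $bub^{-1}$ are loxodromic elements with disjoint pairs of limit points.

If $g\in E_m$, the value of $|g|$ in $X_{m-1}$ never changes afterwards, and so equals its value in $X$. Every element of $G_0$ lies in some $E_m$. In particular, an element fixing $o$ in $X$ already fixes it in some $X_m$, and so $G_o=B$.

Now let $g,x$ be as in (b), and choose $m$ such that $(g_m,x_m)$ maps to $(g,x)$. By the previous paragraph, the first step of stage $m$ was carried out. Multiplying the elements $f(v)^{-1}f(w)$ from Corollary \ref{cone}(a) around the cycle gives $1\in(CxC^{-1})^{16}Cg^{-1}C^{-1}$, which is (b). Part (c) is provided by the second step of stage $m$.
\end{proof}

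\subsection{Length functions on the limit group}

Let $G\curvearrowright X$ be the action from Proposition \ref{limit}.

\begin{lem}\label{compare}
Let $\ell$ be a length function on $G$ such that $\ell\le N$ on $C$. Then
$$
\ell(g)\le32\,\ell(x)+68N
$$
for all $g,x\in G$ satisfying $|g|\le|x|$ and $|x|\ge1$.
\end{lem}

\begin{proof}
If $|g|>0$, Proposition \ref{limit}(b) gives $\ell(g)\le16\ell(x)+34N$. If $|g|=0$, we write $g=(gu)u^{-1}$ and apply this bound to both factors, using $|gu|=|u^{-1}|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{seed}, $G$ is finitely generated and can be made to contain any given countable group. It remains to show that every tame length function $\ell$ on $G$ is bounded. By Proposition \ref{seed}, there is $N$ such that $\ell\le N$ on $C$. Let $R$ be the constant provided by Lemma \ref{conc} for the space $(G,\d_\ell)$, the expander $(\Lambda_n\setminus M_n)$, and $K=\ell(u)+2N$.

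Fix $m\in\mathbb N$, and let $f\colon V(\Lambda_n)\to G$ be as in Proposition \ref{limit}(c). This map is $K$-Lipschitz with respect to the graph $\Lambda_n\setminus M_n$. Hence it sends more than half of the vertices into a ball of radius $R$. Two of these vertices, say $v$ and $w$, are joined by an edge of $M_n$. Therefore
$$
\ell(u^m)\le\d_\ell(f(v),f(w))+2N\le2R+2N .
$$
This bound does not depend on $m$. Given $g\in G$, we apply Lemma \ref{compare} with $x=u^m$, where $m\ge\max\{|g|,1\}$, and obtain $\ell(g)\le 64R+132N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
Let $\ell(g)=\d_S(s,gs)$. Since $C\subseteq G_o$, there is $N$ such that $\ell\le N$ on $C$. Define
$$
\rho(t)=\sup\{\ell(g)\mid g\in G,\ |g|\le t\}.
$$
Lemma \ref{compare} with $x=u^m$ shows that $\rho(t)$ is finite for all $t$. Clearly $\rho$ is non-decreasing and $\ell(x)\le\rho(|x|)$. The same lemma gives $\rho(|x|)\le32\ell(x)+68N$ when $|x|\ge1$, and we have $\rho(|x|)\le\rho(1)$ otherwise. This proves the required inequalities.

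If $\rho$ is bounded, so is $Gs$. If not, the inequalities show that the pseudometrics induced on $G$ by the two orbit maps are coarsely equivalent. Since the action on $X$ is cobounded, $Gs$ is coarsely equivalent to $X$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{banach}]
All spaces in question are expander-free by Lemma \ref{free}. By Lemma \ref{quasi}, it suffices to verify (\ref{eq-hom}). In (a), fix a point $s$ and let $F(g)=\phi_g(s)$. Then
$$
\d(F(hg),F(hg'))\le K\d(F(g),F(g'))+3K .
$$
In (b), let $D$ be the supremum in the statement. Then
$$
\|q(hg)-q(hg')\|\le\|T_h\|\,\|q(g)-q(g')\|+2D ,
$$
and we take $F=q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{asdim}]
Combine Theorem \ref{main} with Lemma \ref{free}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minimal}]
Let $Y=B\cup\{u\}$. By the \v{S}varc--Milnor lemma for cobounded actions (see \cite[Section 3.2]{ABO}), there is $m\in\mathbb N$ such that $Y'=\{g\in G\mid |g|\le m\}$ generates $G$ and the orbit map $\Gamma(G,Y')\to X$ is a quasi-isometry. We have $Y\subseteq Y'$. Lemma \ref{compare}, applied to the word length with respect to $Y$ and to $x=u^m$, shows that $Y'$ is bounded in $\Gamma(G,Y)$. Hence the orbit map $\Gamma(G,Y)\to X$ is a quasi-isometry as well.

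Now let $Z$ be unbounded in $\Gamma(G,Y)$, and let $\ell$ be the word length with respect to $Y\cup Z$. For every $g\in G$, there is $x\in Z$ with $|x|\ge\max\{|g|,1\}$. Lemma \ref{compare} with $N=1$ gives $\ell(g)\le100$.
\end{proof}

\section{Open problems}

Our construction uses infinitely many relations, both in the group $B$ and in the passage from $B\ast\langle u\rangle$ to $G$.

\begin{prob}
Is there a finitely presented group with property (BE) that has a general type action on a hyperbolic space?
\end{prob}

Theorem \ref{radial} describes the actions of $G$ in which $G_o$ has bounded orbits. It does not exclude further actions on hyperbolic spaces, for example ones in which $G_o$ is parabolic.

\begin{prob}
Can one choose $G$ in Theorem \ref{main} so that every unbounded hyperbolic space with a cobounded action of $G$ is equivariantly quasi-isometric to $X$?
\end{prob}

Finally, our proof applies to a Banach space only if Lipschitz maps from two particular families of expanders into that space concentrate. We do not know whether these families can be chosen to work for all uniformly convex spaces.

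\begin{prob}
Does Corollary \ref{banach} hold, for a suitable group $G$ as in Theorem \ref{main}, for all Banach spaces $V$ of non-trivial type?
\end{prob}

\end{document}
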